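\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Large a Hole Must Be to Make Escape from a Chaotic System Fast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that escape from a strongly chaotic system has a sharp threshold in the size of the hole. Consider a mixing shift of finite type with a Gibbs measure, and let the hole be an arbitrary union of cylinders of length $k$. If its measure is at most $(1-\eps)/k$, then the escape rate is at most $C(\eps)/k$, wherever the hole is placed. On the other hand, a hole of measure $(1+o(1))/k$ can capture every orbit. In particular, to lower the entropy of the full shift on $q$ letters by any fixed amount one has to forbid $(1-o(1))q^k/k$ words of length $k$, asymptotically as many as are needed to make the shift empty. The Golod--Shafarevich inequality and the local lemma give only $q^k/(ek)$. We also find the threshold for the full shift over $\mathbb Z^d$, where it equals $k^{-d}$, and show that $C(\eps)$ must grow like a power of $1/\eps$. The upper bounds on escape rates come from estimates of the survival probability which hold at every moment of time.
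\end{abstract}

\section{Introduction}

This paper deals with an extremal problem in the theory of open dynamical systems \cite{PY,DY}. One removes a set $H$, the hole, from the phase space of a map preserving a probability measure $\mu$, and follows an orbit only until it enters $H$. For strongly chaotic maps the measure of the orbits which survive $n$ steps typically behaves like $e^{-\rho n}$, and $\rho=\rho(H)$ is called the escape rate. How large can $\rho(H)$ be if only $\mu(H)$ is known?

For a hole shrinking to a point the answer is well understood. Its escape rate is at most $(1+o(1))\mu(H)$ \cite{BY,KL}. For a single cylinder in a full shift the escape rate is determined by the overlaps of the corresponding word with itself \cite{GO,Li}. A hole with many components can behave very differently. It may have arbitrarily small measure and still capture every orbit. Therefore the question must also involve the scale at which the hole is drawn. We take for $H$ an arbitrary union of cylinders of length $k$. For the full shift on $q$ letters the question then reads as follows. One forbids a fraction $p$ of the $q^k$ words of length $k$. How much entropy can be lost?

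The known answer goes back to Golod and Shafarevich \cite{GS}. The number of surviving words of length $n$ is at least $\beta^n$ whenever $\beta>0$ and
\begin{align}\label{GS}
|H|\le \beta^{k-1}(q-\beta).
\end{align}
This criterion was found again, refined and applied many times \cite{BG,Mi,Pa,Ro,Ra}; its history is told in \cite{RS}. It shows that the loss of entropy is $O(1/k)$ as long as
\begin{align}\label{old}
p\le \frac{(k-1)^{k-1}}{k^k}\sim\frac1{ek},
\end{align}
and beyond this point no $\beta$ satisfies (\ref{GS}). The barrier is not an accident of the proof. For arbitrary events which are independent at distance $k$, condition (\ref{old}) is exactly the one which guarantees that any finite number of them can be avoided \cite{Sh,LSS}. Over $\mathbb Z^d$ the usual tools are the local lemma and related counting arguments \cite{ABT,Ber,Ro}. For patterns on a cube of side $k$, the symmetric local lemma requires $p\le e^{-1}(2k-1)^{-d}$.

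Another threshold was found at about the same time. A hole which captures all orbits has to meet every periodic orbit of period $k$, so that $p\ge1/k$ \cite{Sc}. Mykkeltveit \cite{My} proved that one word from each such orbit is enough, if the words are properly chosen (see also \cite{CHP}).

What happens between $1/(ek)$ and $1/k$? Some periodic orbits survive there. By concatenating them one can also see that the entropy stays positive; we recall this in Section 3. (Sets of forbidden words which leave only polynomial growth were studied in \cite{Be}, and we claim nothing new about that special case.) However, concatenation retains only about the fraction $1-kp$ of the entropy. It bounds the escape rate by a constant, while the measure of the hole is of order $1/k$. As far as we know, it has not been decided whether the escape rate can really jump from order $1/k$ to order one inside this interval.

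Our main result says that it cannot. The escape rate is $O(1/k)$ for all holes with $p\le(1-\eps)/k$. Hence the two thresholds, for fast escape and for complete capture, are asymptotically the same. This remains true over $\mathbb Z^d$, with $1/k$ replaced by $k^{-d}$. In dimension one it is true for every Gibbs measure on every mixing shift of finite type, so that the threshold depends neither on the map nor on the measure. We also show that the largest possible value of $k\rho(H)$ diverges at the threshold like a power of $1/\eps$. The exponent lies between $1/3$ and $1$, and we do not determine it.

The proof uses what the local lemma ignores, namely that the same hole is open at every moment. We first take periodic words whose period is slightly larger than $k$. A positive fraction of them survive. Each of them is then allowed to change a whole block of letters at a time, so that it is unrolled into a long nonperiodic word, and an entropy computation bounds the cost. This computation is the standard entropy proof \cite{Sz} of the inequality of Blakley and Roy \cite{BR} for walks in a graph. The closest earlier result known to us is that of Majer and Novaga \cite{MN}, who found the constant $1-1/k$ as the threshold for the existence of infinite paths in random hypergraphs with $k$ fixed. For $k=2$ our question is the problem of Brualdi and Solheid \cite{BS} on the least spectral radius of a matrix of zeros and ones.

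As a byproduct we obtain the exact number of consecutive patterns of length $k$ which must be forbidden in order that the proportion of avoiding permutations decay faster than exponentially.

The paper is organized as follows. Section 2 contains the definitions and the statements. In Section 3 we collect three elementary facts. Section 4 starts with an example which shows how the proof works, and then treats the case $d=1$. Higher dimensions and the threshold are dealt with in Section 5. Section 6 compares the bounds numerically, and Section 7 lists the remaining questions. The holes with fast escape near the threshold and the case of Gibbs measures are considered in two appendices.

\section{Definitions and Main Results}

Let $(\Omega,\lambda)$ be a probability space, whose points we call letters. We speak of the \emph{uniform case} when $\Omega$ consists of $q\ge2$ equally likely letters. Write $[k]=\{1,\dots,k\}$ and $\mathbb N=\{1,2,\dots\}$. Place independent letters with distribution $\lambda$ at the sites of $\mathbb N^d$. The letter $\mu$ denotes the product measure on any set of sites. The \emph{window at $v$} is the pattern seen on the cube $v+[k]^d$. Logarithms are natural.

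\begin{definition}\label{def}
A \emph{hole of order $k$} is a measurable set $H\subset\Omega^{[k]^d}$. Its measure is denoted by $p=\mu(H)$. The \emph{survival probability} $P_H(n)$ is the probability that none of the windows at $v\in\{0,\dots,n-1\}^d$ belongs to $H$. The \emph{escape rate} is
\begin{align*}
\rho(H)=\limsup_{n\to\infty}\Big(-\frac1{n^d}\log P_H(n)\Big).
\end{align*}
We call $H$ a \emph{trap} if $P_H(n)=0$ for some $n$.
\end{definition}

\begin{example}
Take the map $x\mapsto qx \pmod 1$ with Lebesgue measure. This is the uniform case with $d=1$. A hole of order $k$ is any union of intervals $[iq^{-k},(i+1)q^{-k})$.
\end{example}

\begin{example}
In the uniform case let $X_H\subset\Omega^{\mathbb Z^d}$ be the shift of finite type in which the patterns of $H$ are forbidden. The number of colourings of $[n+k-1]^d$ which avoid $H$ is $q^{(n+k-1)^d}P_H(n)$. These numbers determine the topological entropy \cite{Fr}, and
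\begin{align*}
h(X_H)=\log q-\rho(H).
\end{align*}
Here the empty shift has entropy $-\infty$.
\end{example}

\begin{example}\label{experm}
Let $d=1$ and $\Omega=[0,1]$ with Lebesgue measure. Given a set $\Pi$ of permutations of $[k]$, let $H$ consist of the $k$-tuples whose relative order belongs to $\Pi$. Then $p=|\Pi|/k!$ and $P_H(n-k+1)=\alpha_n(\Pi)/n!$, where $\alpha_n(\Pi)$ counts the permutations of $[n]$ which avoid $\Pi$ as consecutive patterns.
\end{example}

Our basic estimate holds for every alphabet, every order and every moment of time.

\begin{theorem}\label{main}
Let $H$ be a hole of order $k$ and measure $p$. Let $\ell\ge1$ be an integer such that $\theta=1-(k+\ell-1)^d\,p>0$. Then for all $n\ge1$
\begin{align*}
P_H(n)\ge\theta^{\lceil n/\ell\rceil^d}.
\end{align*}
In particular $\rho(H)\le\ell^{-d}\log(1/\theta)$.
\end{theorem}

Taking $\ell$ proportional to $k$ we get the threshold.

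\begin{theorem}\label{threshold}
(a) Let $0<\eps<1$. Every hole of order $k$ with $k^dp\le1-\eps$ satisfies
\begin{align*}
\rho(H)\le\frac1{k^d}\Big(\frac{2d}{\eps}\Big)^d\log\frac2\eps .
\end{align*}
(b) In the uniform case, with $q$ and $d$ fixed and $k\to\infty$, there are traps of order $k$ with
\begin{align*}
k^dp\le1+O\Big(\frac{(\log k)^{1/d}}k\Big).
\end{align*}
\end{theorem}

The new statement is (a). Part (b) follows from a standard construction, and for $d=1$ a sharper form of it is Mykkeltveit's theorem. Together they show that reducing the entropy slightly is asymptotically as expensive as emptying the shift.

\begin{corollary}\label{count}
Fix $q\ge2$, $d\ge1$ and $h<\log q$. The least number of patterns in a set $H\subset\Omega^{[k]^d}$ with $h(X_H)\le h$ equals
\begin{align*}
\frac{q^{k^d}}{k^d}\Big(1+O\Big(\frac{(\log k)^{1/d}}k\Big)\Big),\qquad k\to\infty .
\end{align*}
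\end{corollary}

For a continuous alphabet the threshold is exact at each value of $k$.

\begin{corollary}\label{perm}
Let $n\ge k\ge2$. If $|\Pi|<(k-1)!$, then
\begin{align*}
\alpha_n(\Pi)\ge n!\,\Big(1-\frac{|\Pi|}{(k-1)!}\Big)^{n-k+1}.
\end{align*}
If $\Pi$ consists of the $(k-1)!$ permutations which begin with $1$, then $\alpha_n(\Pi)\le n!/\lfloor n/(k-1)\rfloor!$.
\end{corollary}

One might suspect that the power of $1/\eps$ in Theorem \ref{threshold} is a defect of the proof and that a logarithm would be enough. The next statement shows that a power is needed.

\begin{theorem}\label{fast}
Consider the uniform case with $d=1$, and let $0<\eps\le10^{-5}$. For all sufficiently large $k$ there is a hole of order $k$ such that
\begin{align*}
kp\le1-\eps\qquad\text{and}\qquad\rho(H)\ge\frac{\eps^{-1/3}}{11\,k}.
\end{align*}
\end{theorem}

Finally, in dimension one the letters need not be independent. Let $X$ be a topologically mixing one-sided shift of finite type, given by a transition matrix and containing more than one point. Let $\mu$ be the Gibbs measure of a H\"older potential on $X$. A hole of order $k$ is now a union of cylinders of length $k$, and $P_H(n)$ and $\rho(H)$ are computed with respect to $\mu$.

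\begin{theorem}\label{gibbs}
There is a constant $C$, depending only on $X$ and $\mu$, with the following properties.

(a) Let $0<\eps<1$ and let $k$ be sufficiently large in terms of $\eps$, $X$ and $\mu$. Every hole of order $k$ with $k\mu(H)\le1-\eps$ satisfies
\begin{align*}
\rho(H)\le\frac2{\eps k}\log\frac C\eps .
\end{align*}

(b) For all sufficiently large $k$ there is a trap of order $k$ with $k\mu(H)\le1+C(\log k)/k$.
\end{theorem}

By means of Markov partitions \cite{Bo}, Theorem \ref{gibbs} applies to mixing Anosov diffeomorphisms of class $C^2$ with their SRB measures. The holes are then arbitrary unions of elements of the $k$-fold refinement of the partition.

\section{Some Results on Periodic Words and Traps}

The first fact is the counting argument behind the bound $p\ge1/k$ of \cite{Sc}, applied to a longer period.

\begin{lemma}\label{torus}
Let $L\ge k$, and let $G$ be the set of colourings of the torus $(\mathbb Z/L\mathbb Z)^d$ in which none of the $L^d$ windows belongs to $H$. Then $G$ is invariant under translations, and $\mu(G)\ge1-L^dp$.
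\end{lemma}

\begin{proof}
The invariance is clear. Since $L\ge k$, each window occupies $k^d$ different sites, and so it belongs to $H$ with probability $p$.
\end{proof}

Let us see what this gives directly in the uniform case with $d=1$. Put $L=k+\ell-1$ and $\theta=1-Lp>0$. At least $\theta q^\ell$ words of $G$ begin with the same $k-1$ letters, and any concatenation of them avoids $H$. Hence
\begin{align}\label{naive}
h(X_H)\ge\frac{\ell\log q+\log\theta}{L}.
\end{align}
In these concatenations $k-1$ out of every $L$ letters are frozen. Theorem \ref{main} says that the denominator $L$ can be replaced by $\ell$, so that nothing is lost through freezing.

The second fact produces traps. It is the method of random minimizers \cite{SWA}.

\begin{lemma}\label{trap}
Let $\Omega$ be finite, $m\le k$ and $M=(k-m+1)^d$. Let $\nu$ be a probability measure on $\Omega^{[k]^d}$. Suppose that any two of the $M$ subcubes of side $m$ carry the same pattern with probability at most $\tau$. Then there is a trap $H$ of order $k$ with $\nu(H)\le1/M+M^2\tau$.
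\end{lemma}

\begin{proof}
Choose a linear order on $\Omega^{[m]^d}$. Let $H$ consist of the patterns in which the corner subcube $[m]^d$ carries a least pattern among the $M$ subcubes, ties being allowed. Given a configuration on $\mathbb N^d$, take the least pattern of side $m$ which occurs in it. The window with such an occurrence in its corner belongs to $H$. By compactness $H$ is a trap.

Now choose the order uniformly at random. A pattern whose $M$ subcubes are all different falls into $H$ with probability $1/M$. The remaining patterns have total measure at most $M^2\tau$. So the mean value of $\nu(H)$ is at most $1/M+M^2\tau$.
\end{proof}

The third fact is the usual way of bounding the measure of a set from below by relative entropy.

\begin{lemma}\label{jensen}
Let $\Phi$ be a probability density with respect to a probability measure $\nu$. Suppose that $\Phi$ vanishes outside a set $U$ and that $\Phi\log\Phi$ is integrable. Then
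\begin{align*}
\int\Phi\log\Phi\,d\nu\ge-\log\nu(U)\ge0 .
\end{align*}
\end{lemma}

\begin{proof}
Jensen's inequality for the measure $\Phi\,d\nu$ gives $\int\Phi\log(1/\Phi)\,d\nu\le\log\nu\{\Phi>0\}$.
\end{proof}

\section{A Proof of Theorem \ref{main} for the Case $\mathbf{d=1}$}

The mechanism is already visible for words of length two. Draw an arrow from $a$ to $b$ if the word $ab$ is allowed, and keep only the arrows whose reverses are allowed as well. These are the surviving words of period two, and they form an undirected graph of density at least $1-2p$. A periodic orbit goes back and forth along one edge. But after arriving at a vertex it may just as well leave along any other edge. If the first edge and all later choices are uniform, then every edge of the walk is uniformly distributed, because the graph is undirected. Each step therefore costs at most $-\log(1-2p)$ in entropy. This is the bound of Theorem \ref{main} for $k=2$ and $\ell=1$. It is attained by the hole $\{ab:a>b\}$ on the alphabet $[q]$, for which $1-2p=1/q$ and $\rho=\log q$.

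For a general $k$ the symmetry of the graph is replaced by invariance under rotations. With period exactly $k$ we could renew only one letter per step, and the escape rate would be bounded only by a constant. With period $k+\ell-1$ we renew $\ell$ letters for the price of one step. The price stays bounded as long as a positive fraction of the periodic words survive, and this allows $\ell$ to be of order $k$.

We turn to the formal argument. Put $L=k+\ell-1$. For a word $x\in\Omega^{j\ell+k-1}$ and $1\le i\le j$ let
\begin{align*}
x^{(i)}=(x_{(i-1)\ell+1},\dots,x_{(i-1)\ell+L}),
\end{align*}
and let $z^{(i)}$ be the word formed by the first $k-1$ letters of $x^{(i)}$. For $i\ge2$ these are also the last $k-1$ letters of $x^{(i-1)}$. For $G\subset\Omega^L$ define the \emph{unrolled set}
\begin{align*}
U_j(G)=\{x\in\Omega^{j\ell+k-1}:\ x^{(i)}\in G\text{ for all }1\le i\le j\}.
\end{align*}

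\begin{lemma}\label{unroll}
Let $(\Omega,\lambda)$ be any probability space, and let $G\subset\Omega^L$ be measurable and invariant under cyclic shifts of the coordinates. Then $\mu(U_j(G))\ge\mu(G)^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\mu(G)>0$. Let $f=\mathbf 1_G/\mu(G)$. For $z\in\Omega^{k-1}$ put
\begin{align}\label{marginal}
\bar f(z)=\int_{\Omega^\ell}f(zy)\,d\mu(y)=\int_{\Omega^\ell}f(yz)\,d\mu(y).
\end{align}
The two integrals agree because $yz$ is a cyclic shift of $zy$. (For $k=1$ we have $\bar f=1$.) Define
\begin{align}\label{glue}
\Phi(x)=f(x^{(1)})\prod_{i=2}^j\frac{f(x^{(i)})}{\bar f(z^{(i)})},
\end{align}
and set $\Phi(x)=0$ if one of the denominators vanishes.

We claim that $\Phi$ is a probability density, under which every $x^{(i)}$ has density $f$ and every $z^{(i)}$ has density $\bar f$. Indeed, choose $x^{(1)}$ with density $f$. Suppose that $x^{(i-1)}$ has density $f$. By the second integral in (\ref{marginal}), its ending $z^{(i)}$ has density $\bar f$, and in particular $\bar f(z^{(i)})>0$ almost surely. Choose the next $\ell$ letters $y$ with conditional density $f(z^{(i)}y)/\bar f(z^{(i)})$. This is a probability density by the first integral in (\ref{marginal}). Then $x^{(i)}=z^{(i)}y$ again has density $f$, and the whole word has density (\ref{glue}).

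The function $\bar f$ is bounded, so $\bar f\log\bar f$ is integrable. Taking logarithms in (\ref{glue}) we get
\begin{align*}
\int\Phi\log\Phi\,d\mu=j\log\frac1{\mu(G)}-(j-1)\int\bar f\log\bar f\,d\mu\le j\log\frac1{\mu(G)},
\end{align*}
where the last integral is nonnegative by Lemma \ref{jensen}. Since $\Phi$ vanishes outside $U_j(G)$, the same lemma bounds the left side from below by $-\log\mu(U_j(G))$.
\end{proof}

Theorem \ref{main} for $d=1$ is a combination of Lemmas \ref{torus} and \ref{unroll}. Let $G$ be the set of Lemma \ref{torus}, so that $\mu(G)\ge\theta$. Write a position $0\le v<j\ell$ as $v=(i-1)\ell+r$ with $0\le r<\ell$. The window at $v$ occupies the places $r+1,\dots,r+k$ of $x^{(i)}$, and $r+k\le L$. Hence it does not belong to $H$ when $x\in U_j(G)$, and $P_H(j\ell)\ge\theta^j$. As $P_H(n)$ does not increase with $n$, it remains to take $j=\lceil n/\ell\rceil$.

\section{A Proof of Theorem \ref{main} for the Case $\mathbf{d>1}$ and of Theorem \ref{threshold}}

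A torus can be unrolled in one direction after another. Here it is important that Lemma \ref{unroll} allows an arbitrary alphabet. Let again $L=k+\ell-1$, and for $0\le a\le d$ put
\begin{align*}
B_a=[j\ell+k-1]^a\times(\mathbb Z/L\mathbb Z)^{d-a}.
\end{align*}
Let $G_a$ be the set of colourings of $B_a$ in which no window belongs to $H$. The position of a window ranges over $\{0,\dots,j\ell-1\}$ in each of the first $a$ coordinates and over $\mathbb Z/L\mathbb Z$ in the others.

\begin{lemma}\label{step}
For $0\le a<d$ one has $\mu(G_{a+1})\ge\mu(G_a)^j$.
\end{lemma}

\begin{proof}
Cut $B_a$ and $B_{a+1}$ into slices on which the coordinate number $a+1$ is constant. All these slices have the same shape, and we regard a colouring of a slice as one letter. Then $G_a$ is a set of words of length $L$ which is invariant under cyclic shifts. A colouring $x$ of $B_{a+1}$ is a word of length $j\ell+k-1$. As at the end of Section 4, every window of $x$ is a window of one of the words $x^{(i)}$. Therefore $U_j(G_a)\subset G_{a+1}$, and Lemma \ref{unroll} applies.
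\end{proof}

\begin{lemma}\label{coincide}
In the uniform case two different cubes of side $m$ carry the same pattern with probability $q^{-m^d}$.
\end{lemma}

\begin{proof}
Let the cubes be $Q$ and $Q+s$ with $s\ne0$. Reveal the letters in the order of increasing scalar product of the site with $s$. For each $v\in Q$ the site $v+s$ is revealed after $v$, and its letter is then required to take one prescribed value. These $m^d$ requirements concern different sites.
\end{proof}

We can now deduce the results on independent letters, except for Theorem \ref{fast}. By Lemma \ref{torus} we have $\mu(G_0)\ge\theta$. Applying Lemma \ref{step} $d$ times we get $P_H(j\ell)=\mu(G_d)\ge\theta^{j^d}$, and Theorem \ref{main} follows.

For Theorem \ref{threshold}(a) take $\ell=1+\lfloor\eps k/(2d)\rfloor$. Then
\begin{align*}
(k+\ell-1)^dp\le\Big(1+\frac\eps{2d}\Big)^d(1-\eps)\le e^{\eps/2}(1-\eps)\le1-\frac\eps2,
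\end{align*}
since $e^{-\eps/2}(1-\eps/2)\ge(1-\eps/2)^2\ge1-\eps$. Thus $\theta\ge\eps/2$ and $\ell>\eps k/(2d)$, and Theorem \ref{main} gives the required bound. For part (b) use Lemmas \ref{trap} and \ref{coincide} with $m=\lceil((3d+1)\log_qk)^{1/d}\rceil$. We obtain a trap with $p\le(k-m+1)^{-d}+k^{-d-1}$.

These traps give the upper bound in Corollary \ref{count}. For the lower bound put $\delta=\log q-h>0$ and suppose that $\rho(H)\ge\delta$. By Theorem \ref{main}, for every $\ell$ either $\theta\le0$ or $\delta\le\ell^{-d}\log(1/\theta)$. In both cases
\begin{align*}
p\ge\frac{1-e^{-\delta\ell^d}}{(k+\ell-1)^d},
\end{align*}
and it is enough to take $\ell=\lceil(\delta^{-1}\log k)^{1/d}\rceil$.

The first part of Corollary \ref{perm} is Theorem \ref{main} with $\ell=1$ for the hole of Example \ref{experm}. For the second part cut a permutation into $J=\lfloor n/(k-1)\rfloor$ blocks of length $k-1$ and a remainder. If the permutation avoids $\Pi$, then the least entry of the first $i<J$ blocks is followed by a smaller entry within $k-1$ places. That entry must lie in block $i+1$. So the minima of the $J$ blocks decrease, which happens for the fraction $1/J!$ of all permutations.

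\section{Numerical Values of the Bounds}

How good are the constants away from the threshold? Consider the uniform case with $d=1$, and let $k\to\infty$ with $kp=c$. If $c<1/e$, criterion (\ref{GS}) bounds $\limsup k\rho$ by the smaller root $\gamma$ of $\gamma e^{-\gamma}=c$. For every $c<1$, Theorem \ref{main} with $\ell\sim\eta k$ bounds it by $-\eta^{-1}\log(1-c-c\eta)$. The table gives some values, rounded upwards.

\begin{center}
\begin{tabular}{||c c c c||}
\hline
$c$ & Bound from (\ref{GS}) & $\eta$ & Bound from Theorem \ref{main}\\
\hline\hline
$0.1$ & $0.112$ & $3$ & $0.171$\\ \hline
$0.3$ & $0.490$ & $1.2$ & $0.900$\\ \hline
$0.5$ & none & $0.6$ & $2.69$\\ \hline
$0.75$ & none & $0.25$ & $11.1$\\ \hline
$0.9$ & none & $0.09$ & $44.1$\\ \hline
\end{tabular}
\end{center}

In these examples the classical bound is the better one where it exists, so the two complement each other. As a finite example, forbid any half a percent of the binary words of length $100$. Criterion (\ref{GS}) does not apply, and (\ref{naive}) gives a lower bound for the entropy which is less than $0.35$. Theorem \ref{main} with $\ell=63$ shows that the entropy exceeds $0.666$, while $\log2=0.693\ldots$

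\section{Concluding Remarks}

We have located the size at which a hole of order $k$ can begin to produce fast escape. It coincides asymptotically with the size at which a hole can begin to capture all orbits, and in dimension one it is the same for all Gibbs measures. The constant $1/e$ is therefore not an obstacle for a hole which stays in place.

The behaviour just below the threshold is only partly described. In the uniform case with $d=1$, let $\Gamma(c)$ be the upper limit, as $k\to\infty$, of the largest value of $k\rho(H)$ over the holes with $kp\le c$. For small $\eps$ we have proved that
\begin{align*}
\frac1{11}\,\eps^{-1/3}\le\Gamma(1-\eps)\le\frac2\eps\log\frac2\eps .
\end{align*}
The exact exponent is unknown, and so is the shape of the optimal holes for $1/e<c<1$. A natural next step is to consider Gibbs measures on $\mathbb Z^d$ and actions of noncommutative groups, where there are no coordinate directions along which to unroll.

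\appendix
\setcounter{section}{1}
\setcounter{lemma}{0}
\section*{Appendix 1. A Hole with Fast Escape Below the Threshold}

Here we prove Theorem \ref{fast}. The hole is built from the sine statistic which Mykkeltveit \cite{My} used to construct traps, but we cut at a level slightly below zero.

Identify the letters with $q$ equally spaced real numbers of mean $0$ and variance $1$. Their absolute values are less than $\sqrt3<2$. For $n\ge0$ put
\begin{align*}
y_n=\sum_{j=1}^{k-1}x_{n+j}\sin\frac{2\pi j}k,\qquad a=\sqrt{2\eps k}.
\end{align*}
The numbers $y_0$ and $y_1$ depend only on $x_1,\dots,x_k$, so that
\begin{align*}
H=\{x_1\dots x_k:\ y_0\ge-a>y_1\}
\end{align*}
is a hole of order $k$. The window at $n$ belongs to $H$ exactly when $y_n\ge-a>y_{n+1}$.

\begin{lemma}\label{size}
For all sufficiently large $k$ one has $kp\le1-\eps$.
\end{lemma}

\begin{proof}
Extend a random word $x_1\dots x_k$ periodically, and let $\omega=e^{2\pi i/k}$ and $Z=\sum_{j=1}^kx_j\omega^j$. Then $y_n=\mathrm{Im}(\omega^{-n}Z)$. The points of the circle of radius $|Z|$ with imaginary part less than $-a$ form an arc, which is empty if $|Z|\le a$. Hence at most one of the $k$ windows of the periodic word belongs to $H$, and none does if $|Z|\le a$. Taking expectations we get $kp\le\mu\{|Z|>a\}$.

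For $k\ge3$ the real and imaginary parts of $Z/\sqrt k$ are uncorrelated and have variance $1/2$. By the central limit theorem $\mu\{|Z|>a\}\to e^{-2\eps}$, and $e^{-2\eps}<1-\eps$.
\end{proof}

Put $\ell=\lceil7\eps^{1/3}k\rceil$. Since $\eps\le10^{-5}$, we have $\ell\le k/4$ for large $k$.

\begin{lemma}\label{ball}
Let $k$ be sufficiently large. Given all the letters up to the place $n+k-1-\ell$, the conditional probability of $y_n\in[-a,3a]$ is at most $1/16$.
\end{lemma}

\begin{proof}
Under this condition $y_n$ equals a constant minus $\sum_{j=1}^\ell x_{n+k-j}\sin(2\pi j/k)$. Since $\sin t\ge2t/\pi$ on $[0,\pi/2]$, the variance $s^2$ of this sum satisfies
\begin{align*}
s^2\ge\sum_{j=1}^\ell\Big(\frac{4j}k\Big)^2\ge\frac{16\ell^3}{3k^2}\ge\frac{16\cdot343}3\,\eps k .
\end{align*}
The summands are independent, centred and bounded by $2$. By the Berry--Esseen theorem \cite{Fe}, the distribution function of the sum differs from the normal one by $O(1/s)$. So the sum falls into a given interval of length $4a$ with probability at most
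\begin{align*}
\frac{4a}{\sqrt{2\pi}\,s}+O\Big(\frac1s\Big)\le\sqrt{\frac3{343\,\pi}}+O\Big(\frac1s\Big).
\end{align*}
The square root is less than $0.053$, and $s\to\infty$ as $k\to\infty$.
\end{proof}

It remains to show that a surviving word is in the situation of Lemma \ref{ball} very often. For any $0\le t_1<t_2$ one has
\begin{align}\label{sum}
\Big|\sum_{n=t_1}^{t_2-1}y_n\Big|\le4k^2 .
\end{align}
Indeed, for $t_1+k-1\le i\le t_2$ the coefficient of $x_i$ in this sum is $\sum_{j=1}^{k-1}\sin(2\pi j/k)=0$. Fewer than $2k$ other letters occur, and their coefficients do not exceed $k$ in absolute value.

Let $n_0=\lceil4k^2/a\rceil$, and let $J$ be an integer with $J\ell\ge n_0$. Consider a word which survives until the time $n_0+J\ell$. By (\ref{sum}), the numbers $y_0,\dots,y_{n_0-1}$ cannot all be less than $-a$. Once $y_n\ge-a$, survival forces $y_{n+1}\ge-a$. Therefore $y_n+a\ge0$ for $n_0\le n<n_0+J\ell$, and by (\ref{sum}) these $J\ell$ numbers add up to at most
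\begin{align*}
aJ\ell+4k^2\le2aJ\ell .
\end{align*}
In some residue class modulo $\ell$ their sum is at most $2aJ$. So at least $J/2$ of the $J$ indices in this class satisfy $y_n\in[-a,3a]$.

There are $\ell$ choices of the class and at most $2^J$ choices of the set of indices. The numbers $y_{n-\ell},y_{n-2\ell},\dots$ are determined by the letters up to the place $n+k-1-\ell$. Hence Lemma \ref{ball} can be applied to the chosen indices one after another, and
\begin{align*}
P_H(n_0+J\ell)\le\ell\,2^J\,16^{-J/2}=\ell\,2^{-J}.
\end{align*}
Letting $J\to\infty$ we obtain $\rho(H)\ge(\log2)/\ell$. Since $(\log 2)/7>1/11$, this and Lemma \ref{size} prove Theorem \ref{fast}.

\setcounter{section}{2}
\setcounter{lemma}{0}
\section*{Appendix 2. The Threshold for Gibbs Measures}

Here we prove Theorem \ref{gibbs}. We write $\sigma$ for the shift and $[w]$ for the cylinder of an admissible word $w$. All constants depend only on $X$ and $\mu$, and $C$ may change from line to line.

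We use the following standard facts \cite{Bo,PP}. The potential can be normalized so that its exponential $g$ defines an operator $\mathcal Lf(x)=\sum_{\sigma u=x}g(u)f(u)$ with $\mathcal L1=1$ and $\int\mathcal Lf\,d\mu=\int f\,d\mu$. Put $g_n(x)=g(x)g(\sigma x)\cdots g(\sigma^{n-1}x)$. There are $\beta,\vartheta\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(G1)] If $x$ and $x'$ agree in the first $n+m$ places, then $|\log g_n(x)-\log g_n(x')|\le C\beta^m$.
\item[(G2)] $C^{-1}\le\mu[x_1\dots x_n]/g_n(x)\le C$. Consequently $C^{-1}\le\mu[uv]/(\mu[u]\mu[v])\le C$ for every admissible word $uv$.
\item[(G3)] $\sup|\mathcal L^nf-\int f\,d\mu|\le C\vartheta^n\|f\|$. Here $\|f\|=\sup|f|+\sup_{m\ge0}\beta^{-m}\mathrm{var}_mf$, and $\mathrm{var}_mf$ is the largest oscillation of $f$ on a cylinder of length $m$.
\end{itemize}

Let $L=k+\ell-1$. Give a point $x$ with $\sigma^Lx=x$ the weight $g_L(x)$, and let $\pi$ be the probability measure proportional to these weights. We regard $\pi$ as a measure on words of length $L$. It is invariant under cyclic shifts, because $g_L$ is constant along an orbit of period $L$.

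\begin{lemma}\label{periodic}
If $k$ and $\ell$ are sufficiently large, then
\begin{align*}
\pi[w]=\mu[w]\big(1+O(\beta^k+\vartheta^\ell)\big)
\end{align*}
for every admissible word $w$ of length $k$, and $\pi(x)\le C\mu[x]$ for every admissible word $x$ of length $L$.
\end{lemma}

\begin{proof}
Let $f_w=\mathcal L^k\mathbf 1_{[w]}$. Thus $f_w(u)=g_k(wu)$ if $wu\in X$, and $f_w(u)=0$ otherwise. Which case occurs depends only on the first letter of $u$. We have $\int f_w\,d\mu=\mu[w]$, and $\|f_w\|\le C\mu[w]$ by (G1) and (G2).

Fix $z\in[w]$. The points of period $L$ in $[w]$ are the points $(wy)^\infty$ with $|y|=\ell-1$ and $wyz\in X$. The sequences $(wy)^\infty$ and $wyz$ agree in the first $L+k$ places. By (G1) and (G3), the total weight of these periodic points is
\begin{align*}
(1+O(\beta^k))\sum_yg_L(wyz)=(1+O(\beta^k))\,\mathcal L^{\ell-1}f_w(z)=\mu[w]\big(1+O(\beta^k+\vartheta^\ell)\big).
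\end{align*}
Summing over $w$, we see that the total weight of all points of period $L$ is $1+O(\beta^k+\vartheta^\ell)$. This gives the first claim, and together with (G2) it gives the second one.
\end{proof}

Suppose now that $k\mu(H)\le1-\eps$, and take $\ell=1+\lfloor\eps k/2\rfloor$. Then $L\mu(H)\le1-\eps/2$. Let $G$ be the set of periodic words none of whose $L$ windows belongs to $H$. By Lemma \ref{periodic}, $\pi(G)\ge\eps/4$ for large $k$. The conditional measure $\nu=\pi(\,\cdot\mid G)$ is invariant under cyclic shifts, and
\begin{align}\label{density}
\nu(x)\le\frac C\eps\,\mu[x].
\end{align}
The first $k-1$ letters and the last $k-1$ letters have the same distribution $\bar\nu$ under $\nu$. Therefore, exactly as in Lemma \ref{unroll}, the formula
\begin{align*}
Q(x)=\nu(x^{(1)})\prod_{i=2}^j\frac{\nu(x^{(i)})}{\bar\nu(z^{(i)})}
\end{align*}
defines a probability measure on words of length $j\ell+k-1$. Under $Q$ each $x^{(i)}$ has distribution $\nu$ and each $z^{(i)}$ has distribution $\bar\nu$. The words in the support of $Q$ are admissible, since for $k\ge2$ any two adjacent letters lie in one block $x^{(i)}$. They survive until the time $j\ell$.

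Write $x^{(i)}=z^{(i)}u_i$. Applying (G2) to $x=x^{(1)}u_2\cdots u_j$ and then to each word $z^{(i)}u_i$, we get
\begin{align*}
\mu[x]\ge C^{-j}\,\mu[x^{(1)}]\prod_{i=2}^j\frac{\mu[x^{(i)}]}{\mu[z^{(i)}]} .
\end{align*}
Hence, by Lemma \ref{jensen},
\begin{align*}
-\log P_H(j\ell)&\le\sum_xQ(x)\log\frac{Q(x)}{\mu[x]}\\
&\le j\sum_w\nu(w)\log\frac{\nu(w)}{\mu[w]}-(j-1)\sum_z\bar\nu(z)\log\frac{\bar\nu(z)}{\mu[z]}+j\log C .
\end{align*}
The sum over $z$ is nonnegative, and the sum over $w$ is at most $\log(C/\eps)$ by (\ref{density}). Thus $P_H(n)\ge(\eps/C)^{\lceil n/\ell\rceil}$ for all $n$. Since $\ell>\eps k/2$, part (a) follows.

For part (b) note that $X$ is mixing and has at least two letters. So for some $n_1$ every point has at least two preimages under $\sigma^{n_1}$. As $\mathcal L^{n_1}1=1$ and $g$ is bounded away from zero, we have $\sup g_{n_1}<1$. By (G2) there is then $\kappa<1$ such that $\mu[v]\le C\kappa^m$ for all words $v$ of length $m$.

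Suppose that two blocks of length $m$ at distance $s\ge1$ are equal. Together with the letters between them they form a word of length $s+m$ with period $s$. The last $m$ letters $v(u)$ of this word are determined by its first $s$ letters $u$. By (G2) and the invariance of $\mu$, the probability of this event is at most
\begin{align*}
C\sum_{|u|=s}\mu[u]\,\mu[v(u)]\le C\kappa^m .
\end{align*}
Apply Lemma \ref{trap} with $m=\lceil4\log k/\log(1/\kappa)\rceil$. We obtain a trap of measure at most $(k-m+1)^{-1}+Ck^{-2}$, which completes the proof.

\end{document}
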